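\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\regret}{regret}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
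\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Hedge suffices for online $k$-submodular maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soma proved that online $k$-submodular maximization on $n$ elements admits a polynomial-time algorithm with $1/2$-regret $O(nk\sqrt{T})$, and that the factor improves to $\frac{k}{2k-1}$ for monotone functions.
We give a short proof of both results, with the smaller bound $3n\sqrt{T\ln k}$ against an adaptive adversary.
Each element runs the Hedge algorithm, and multiplies both its probabilities and its gains by the same explicit weights.
The proof uses no approachability theorem, linear program, or multilinear extension.
\end{abstract}

\section{Introduction}
A \emph{$k$-submodular function} assigns a value to each way of giving labels from $\{1,\dots,k\}$ to some of the elements of a ground set $V$ of size $n$.
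These functions were introduced by Huber and Kolmogorov~\cite{HK12}, and they include submodular ($k=1$) and bisubmodular ($k=2$) functions.
Iwata, Tanigawa, and Yoshida~\cite{ITY16} showed how to maximize them within a factor of $1/2$, and within $\frac{k}{2k-1}$ in the monotone case.

In the \emph{online} problem, the labels must be chosen before the function is known.
In round $t=1,\dots,T$, a player chooses a labeling $\bx_t\in(k+1)^V:=\{0,1,\dots,k\}^V$, where $0$ means ``unlabeled''.
The player then gets oracle access to a $k$-submodular function $f_t:(k+1)^V\to[0,1]$ and earns $f_t(\bx_t)$.
For a factor $\gamma>0$, the \emph{$\gamma$-regret} is
\[
  \regret_\gamma := \gamma\max_{\bo\in(k+1)^V}\sum_{t=1}^T f_t(\bo)-\sum_{t=1}^T f_t(\bx_t).
\]
An \emph{oblivious} adversary fixes all the functions in advance.
An \emph{adaptive} adversary may base $f_t$ on everything that happened before round $t$.\footnote{No sublinear bound is possible if $f_t$ may also depend on $\bx_t$. Take $n=1$ and $k=2$, and give value $1$ to every nonzero label that was not played and value $0$ to the rest.}
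Soma~\cite{Soma19} carried both offline factors over to this setting, with expected regret $O(nk\sqrt T)$.

\subsection{Our contribution}
We reprove Soma's results in the following form, for every $k\ge2$. (Remark~\ref{rem:k1} covers $k=1$.)
\begin{itemize}
  \item A polynomial-time algorithm has expected $1/2$-regret at most $3n\sqrt{T\ln k}$ against an adaptive adversary (Corollary~\ref{cor:main}).
  \item For monotone functions, the same bound holds for the $\frac{k}{2k-1}$-regret (Theorem~\ref{thm:monotone}).
\end{itemize}

The heart of the problem is the \emph{selection game} of \cite{Soma19}, which describes the choice of a label for one element.
The solution given there starts from the offline analysis of \cite{ITY16}, applies Blackwell's approachability theorem~\cite{Bla56}, and makes the result algorithmic through the duality with online linear optimization~\cite{ABH11}.
It solves a linear program for each element in each round.

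We replace these steps with one formula.
Let $\btheta$ be the distribution on labels proposed by Hedge.
If no label has probability above $1/2$, we follow Hedge unchanged.
If some label has probability $1/2+\delta$, we give it weight $1-\delta$ and give every other label weight $1+\delta$.
We apply these weights to the probabilities we play and also to the gains we report, so that Hedge's expected gain is a lower bound on ours.
A single inequality (Lemma~\ref{lem:weights}), checked in a few lines, then turns the ordinary regret bound of Hedge into the required guarantee.
In the monotone case, only the formula for the weights changes.

\subsection{Related work}
The reduction to one game per element is Soma's~\cite{Soma19}.
It builds on the work of Roughgarden and Wang~\cite{RW18} for $k=1$, and on the element-by-element comparison with an optimal solution in \cite{BFNS15,WZ16,ITY16}.
We prove it in full, adding a standard martingale estimate for adaptive adversaries.
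The idea of giving each greedy decision its own experts algorithm goes back to Streeter and Golovin~\cite{SG08}.
Niazadeh et al.~\cite{NGWSB21} developed the approachability method for a broad class of greedy algorithms.
For $k=1$, Harvey, Liaw, and Soma~\cite{HLS20} obtained $1/2$-regret $O(\sqrt{nT})$, which has a better dependence on $n$ than our bound.

The closest work is that of Aggarwal~\cite{Agg26}, which also avoids approachability.
There, a \emph{block rule} converts the state of a linear learner into label probabilities and an update direction.
That framework handles constraints, and without constraints it gives nonmonotone factors above $1/2$ for $k\ge3$, namely $(\sqrt{17}-3)/2$ for $k=3,4$ and $\frac{k}{2k-1}$ for $k\ge5$.
We do not recover these factors.
Its analysis goes through the multilinear extension and a cone generated by pairs of labels.
It needs separate rules for $k=2$ and $k\ge3$, and certifies the latter by three polynomial inequalities.
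Quinn and Aggarwal~\cite{QA26} use such linearizations under bandit feedback, where they also reach the monotone factor $\frac{k}{2k-1}$.
Chen~\cite{Chen26} proved that this factor is optimal for polynomially many value queries.

Our weights are a rule of the same general kind, and we claim no novelty for that scheme.
Nor do we claim priority for the monotone weights or for the special case $k=2$, which may be specializations of the rules in \cite{Agg26,QA26}.
What we contribute is a parameter-free nonmonotone rule that serves every $k$ at once, and the short proof that results from it.

\subsection{Organization}
Section~\ref{sec:pre} recalls $k$-submodularity and two textbook estimates.
Section~\ref{sec:nonmonotone} solves the selection game and derives the bound on the $1/2$-regret.
Section~\ref{sec:monotone} treats monotone functions.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
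We write $[n]=\{1,\dots,n\}$ and take $V=[n]$.
The set of probability vectors in $\bbR^k$ is $\Delta_k$, and $\be_1,\be_2,\dots$ are the standard unit vectors.
We assume $k\ge2$ except in Remark~\ref{rem:k1}.

\subsection{$k$-submodular functions}
For $\bx,\by\in(k+1)^V$, the labeling $\bx\sqcap\by$ keeps the labels on which $\bx$ and $\by$ agree and is $0$ elsewhere.
The labeling $\bx\sqcup\by$ is $0$ where $\bx$ and $\by$ have distinct nonzero labels and is their entrywise maximum elsewhere.
A function $f$ is \emph{$k$-submodular} if $f(\bx)+f(\by)\ge f(\bx\sqcup\by)+f(\bx\sqcap\by)$ for all $\bx,\by$.
Write $\bx\le\by$ if $\bx\sqcap\by=\bx$, and call $f$ \emph{monotone} if $\bx\le\by$ implies $f(\bx)\le f(\by)$.

For $x(j)=0$ and $i\in[k]$, the marginal gain of giving label $i$ to $j$ is $\Delta_{j,i}f(\bx):=f(\bx+i\be_j)-f(\bx)$.
Call a vector $\ba\in\bbR^k$ \emph{pairwise monotone} if $a(i)+a(i')\ge0$ whenever $i\ne i'$.
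We use $k$-submodularity only through two properties, which characterize it~\cite{WZ16}.
\begin{description}
  \item[Pairwise monotonicity] If $x(j)=0$, then the vector $(\Delta_{j,i}f(\bx))_{i\in[k]}$ is pairwise monotone.
  \item[Orthant submodularity] If $\bx\le\by$ and $y(j)=0$, then $\Delta_{j,i}f(\bx)\ge\Delta_{j,i}f(\by)$ for all $i\in[k]$.
\end{description}
They are the defining inequality for the pairs $(\bx+i\be_j,\bx+i'\be_j)$ and $(\bx+i\be_j,\by)$, respectively.
By the first property, an unlabeled element can always take label $1$ or label $2$ without decreasing $f$.
Hence $f$ has a maximizer in $[k]^V$.

\subsection{Hedge and a maximal inequality}
Given gain vectors $\bh_1,\dots,\bh_{t-1}$, the algorithm \emph{Hedge}~\cite{FS97} proposes the distribution $\btheta_t\in\Delta_k$ with $\theta_t(i)$ proportional to $\exp(\eta\sum_{s<t}h_s(i))$.
We set $\eta=\sqrt{(\ln k)/(2T)}$.
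The following is \cite[Theorem~2.2]{CL06}, applied to the losses $(2-h_t(i))/4$.

\begin{theorem}\label{thm:hedge}
For all $\bh_1,\dots,\bh_T\in[-2,2]^k$ and all $i\in[k]$,
\[
  \sum_{t}h_t(i)\le\sum_{t}\btheta_t^\top\bh_t+\rho,\qquad\text{where }\rho:=\sqrt{8T\ln k}.
\]
\end{theorem}

The next standard bound is needed only for adaptive adversaries.

\begin{lemma}\label{lem:max}
Let each of $M_1,\dots,M_N$ be a sum of $d$ martingale differences.
Suppose that, given the past, each difference lies in an interval of length $2L$.
Then $\E[\max_u M_u]\le L\sqrt{2d\ln N}$.
\end{lemma}
\begin{proof}
For $\lambda>0$, Hoeffding's lemma \cite[Lemma~A.1]{CL06}, applied to each difference in turn, gives $\E[e^{\lambda M_u}]\le e^{\lambda^2L^2d/2}$.
By Jensen's inequality, $\lambda\E[\max_uM_u]\le\ln\sum_u\E[e^{\lambda M_u}]\le\ln N+\lambda^2L^2d/2$.
Now optimize $\lambda$.
\end{proof}

\section{No $1/2$-regret algorithm for $k$-submodular maximization}\label{sec:nonmonotone}
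\subsection{$k$-submodular selection game}
In round $t$ of the selection game~\cite{Soma19}, the player chooses $\bp_t\in\Delta_k$.
The adversary chooses pairwise monotone vectors $\ba_t,\bb_t\in[-1,1]^k$ with $a_t(i)\le b_t(i)$ for all $i$, and reveals $\bb_t$ alone.

\begin{definition}
Let $\alpha>0$.
A deterministic strategy for the player is an \emph{$\alpha$-selection algorithm with rate $g$} if, for every sequence of moves of the adversary and every $i\in[k]$,
\begin{equation}\label{eq:selection}
  \sum_t a_t(i)\le\sum_t\bp_t^\top(\ba_t+\alpha\bb_t)+g.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:selection}
There is a $1$-selection algorithm with rate $\rho=\sqrt{8T\ln k}$.
\end{theorem}

Given $\btheta\in\Delta_k$, let $m$ be the index of a largest entry, and define weights $\bw\in[0,2]^k$ by
\begin{equation}\label{eq:weights}
  \delta:=\max\{\theta(m)-\tfrac12,\,0\},\qquad w(m):=1-\delta,\qquad w(i):=1+\delta\quad(i\ne m).
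\end{equation}

\begin{lemma}\label{lem:weights}
Let $q(i):=w(i)\theta(i)$ for $i\in[k]$.
Then $\sum_iq(i)\le1$, and every pairwise monotone $\ba$ satisfies
\begin{equation}\label{eq:key}
  a(i)-\bq^\top\ba\le w(i)\,a(i)\qquad(i\in[k]).
\end{equation}
\end{lemma}
\begin{proof}
Inequality~\eqref{eq:key} follows once we show $\bq^\top\ba\ge\delta a(m)$.
Indeed, this is \eqref{eq:key} for $i=m$, and for $i\ne m$ we use $a(m)\ge-a(i)$.

Suppose $\delta=0$, so that $\bq=\btheta$ and no entry of $\bq$ exceeds $1/2$.
If $\ba$ is nonnegative, so is $\bq^\top\ba$.
If $a(l)<0$ for some $l$, then all other entries of $\ba$ are at least $|a(l)|$, and $\bq^\top\ba\ge(1-2q(l))|a(l)|\ge0$.

Suppose $\delta>0$.
Then $q(m)=(\frac12+\delta)(1-\delta)$ and $\sum_{i\ne m}q(i)=(\frac12-\delta)(1+\delta)$.
These two numbers have sum $1-2\delta^2\le1$ and difference $\delta$. Therefore
\[
  \bq^\top\ba=\delta a(m)+\sum_{i\ne m}q(i)\bigl(a(i)+a(m)\bigr)\ge\delta a(m).\qedhere
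\]
\end{proof}

Algorithm~\ref{alg:selection} plays $\bq$, with the missing probability split evenly between labels $1$ and $2$.

\begin{algorithm}[ht]
\caption{Reweighted Hedge for the selection game}\label{alg:selection}
\begin{algorithmic}[1]
  \FOR{$t=1,\dots,T$}
  \STATE Get $\btheta_t$ from Hedge, compute its weights $\bw_t$ by \eqref{eq:weights}, and put $q_t(i):=w_t(i)\theta_t(i)$.
  \STATE Play $\bp_t:=\bq_t+\frac12\bigl(1-\sum_iq_t(i)\bigr)(\be_1+\be_2)$.
  \STATE Observe $\bb_t$, and give Hedge the gains $h_t(i):=w_t(i)b_t(i)$.
  \ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
By construction, $\bh_t\in[-2,2]^k$ and $\btheta_t^\top\bh_t=\bq_t^\top\bb_t$.
Apply Lemma~\ref{lem:weights}, then $a_t(i)\le b_t(i)$, and then Theorem~\ref{thm:hedge}:
\begin{equation}\label{eq:chain}
  \sum_t\bigl(a_t(i)-\bq_t^\top\ba_t\bigr)\le\sum_tw_t(i)a_t(i)\le\sum_th_t(i)\le\sum_t\bq_t^\top\bb_t+\rho.
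\end{equation}
This is \eqref{eq:selection} with $\bq_t$ in place of $\bp_t$.
Passing from $\bq_t$ to $\bp_t$ adds a nonnegative multiple of $\be_1+\be_2$, which by pairwise monotonicity cannot decrease the inner product with $\ba_t$ or $\bb_t$.
\end{proof}

\subsection{Main algorithm}
As in \cite{Soma19}, each element $j$ runs its own copy $\caA_j$ of a selection algorithm; see Algorithm~\ref{alg:main}.
We write $\bx_t^{(j)}:=(x_t(1),\dots,x_t(j),0,\dots,0)$.

\begin{algorithm}[ht]
\caption{Online $k$-submodular maximization}\label{alg:main}
\begin{algorithmic}[1]
  \FOR{$t=1,\dots,T$}
  \STATE For each $j\in[n]$, independently draw $x_t(j)\in[k]$ from the distribution $\bp_t^{(j)}$ chosen by $\caA_j$.
  \STATE Play $\bx_t$ and obtain access to $f_t$.
  \STATE For each $j\in[n]$, show $\caA_j$ the vector $\bb_t^{(j)}$ with entries $b_t^{(j)}(i):=\Delta_{j,i}f_t(\bx_t^{(j-1)})$.
  \ENDFOR
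\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:reduction}
If each $\caA_j$ is an $\alpha$-selection algorithm with rate $g$, then against an adaptive adversary Algorithm~\ref{alg:main} satisfies
\[
  \E\bigl[\regret_{1/(1+\alpha)}\bigr]\le\frac{ng}{1+\alpha}+n\sqrt{2T\ln k}.
\]
\end{theorem}
\begin{proof}
Since $\sum_tf_t$ is $k$-submodular, it suffices to compete with labelings $\bo\in[k]^V$.
Fix one, and put
\[
  \bs_t^{(j)}:=\bigl(x_t(1),\dots,x_t(j-1),\,0,\,o(j+1),\dots,o(n)\bigr),\qquad a_t^{(j)}(i):=\Delta_{j,i}f_t(\bs_t^{(j)}).
\]
Both $\ba_t^{(j)}$ and $\bb_t^{(j)}$ are pairwise monotone vectors in $[-1,1]^k$.
Since $\bx_t^{(j-1)}\le\bs_t^{(j)}$, orthant submodularity gives $a_t^{(j)}(i)\le b_t^{(j)}(i)$.
Thus they form a legal move against $\caA_j$.

Changing $\bo$ into $\bx_t$ one element at a time, and doing the same starting from $\bfzero$, gives
\[
  f_t(\bo)-f_t(\bx_t)=\sum_j\Bigl(a_t^{(j)}(o(j))-a_t^{(j)}(x_t(j))\Bigr),\qquad
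  f_t(\bx_t)-f_t(\bfzero)=\sum_jb_t^{(j)}(x_t(j)).
\]
Let $\bc_t^{(j)}:=\ba_t^{(j)}+\alpha\bb_t^{(j)}$.
Subtract $\alpha$ times the second identity from the first, use $f_t(\bfzero)\ge0$, and sum over $t$.
Applying \eqref{eq:selection} to each $\caA_j$ with $i=o(j)$, we obtain
\begin{equation}\label{eq:pathwise}
  \sum_t\bigl(f_t(\bo)-(1+\alpha)f_t(\bx_t)\bigr)
  \le\sum_{t,j}\Bigl(a_t^{(j)}(o(j))-c_t^{(j)}(x_t(j))\Bigr)
  \le ng+M_{\bo},
\end{equation}
where
\[
  M_{\bo}:=\sum_{t,j}\Bigl((\bp_t^{(j)})^\top\bc_t^{(j)}-c_t^{(j)}(x_t(j))\Bigr).
\]
The algorithm does not depend on $\bo$, so \eqref{eq:pathwise} holds on every run for all $\bo\in[k]^V$ simultaneously.

In round $t$, reveal first $f_t$ and then $x_t(1),\dots,x_t(n)$.
The vectors $\bp_t^{(j)}$ and $\bc_t^{(j)}$ are determined before $x_t(j)$ is drawn from $\bp_t^{(j)}$.
Hence each $M_{\bo}$ is a sum of $nT$ martingale differences, each confined, given the past, to an interval of length $2(1+\alpha)$.
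Lemma~\ref{lem:max} with $N=k^n$ gives $\E[\max_{\bo}M_{\bo}]\le(1+\alpha)\,n\sqrt{2T\ln k}$.
Maximize \eqref{eq:pathwise} over $\bo$, take expectations, and divide by $1+\alpha$.
\end{proof}

With Algorithm~\ref{alg:selection} as each $\caA_j$, a round takes $nk+1$ value queries and $O(nk)$ arithmetic operations and exponentiations.
Substituting $\alpha=1$ and $g=\rho$ gives the bound $2n\sqrt{2T\ln k}$, and hence the main result.

\begin{corollary}\label{cor:main}
Online $k$-submodular maximization has a polynomial-time algorithm with $\E[\regret_{1/2}]\le3n\sqrt{T\ln k}$ against an adaptive adversary.
\end{corollary}

\begin{remark}\label{rem:k1}
The case $k=1$ reduces to $k=2$ by the usual embedding (cf.~\cite{WZ16}).
Given a submodular $\varphi_t:2^V\to[0,1]$, let $f_t(\bx):=\frac12\bigl(\varphi_t(X_1)+\varphi_t(V\setminus X_2)\bigr)$, where $X_i$ is the set of elements with label $i$.
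Submodularity of $\varphi_t$ gives both properties of Section~\ref{sec:pre}, and $f_t(\bx)=\varphi_t(X_1)$ on $[2]^V$.
Algorithm~\ref{alg:main} plays only in $[2]^V$, so playing $X_1$ has expected $1/2$-regret $O(n\sqrt T)$.
If the $\varphi_t$ are monotone, playing $V$ is optimal.
\end{remark}

\section{Online monotone $k$-submodular maximization}\label{sec:monotone}
In the \emph{monotone} selection game, the vectors $\ba_t$ and $\bb_t$ are also required to be nonnegative.

\begin{lemma}\label{lem:monotone}
Let $\alpha=1-1/k$.
The monotone selection game has an $\alpha$-selection algorithm with rate $\alpha\rho$.
\end{lemma}
\begin{proof}
Run Algorithm~\ref{alg:selection} with \eqref{eq:weights} replaced by
\[
  w(i):=\frac{1}{\alpha+\theta(i)}.
\]
These weights lie in $[0,2]$ because $\alpha\ge1/2$.
By concavity of $z\mapsto z/(\alpha+z)$, we have $\sum_iq(i)\le k\cdot\frac{1/k}{\alpha+1/k}=1$.
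For nonnegative $\ba$,
\[
  a(i)-\bq^\top\ba\le(1-q(i))\,a(i)=\alpha\,w(i)\,a(i).
\]
Using this in place of \eqref{eq:key} multiplies the last three expressions in \eqref{eq:chain} by $\alpha$.
As before, passing from $\bq_t$ to $\bp_t$ yields \eqref{eq:selection}, now with $g=\alpha\rho$.
\end{proof}

\begin{theorem}\label{thm:monotone}
Online monotone $k$-submodular maximization has a polynomial-time algorithm with $\E[\regret_{k/(2k-1)}]\le3n\sqrt{T\ln k}$ against an adaptive adversary.
\end{theorem}
\begin{proof}
For monotone $f_t$, the vectors $\ba_t^{(j)}$ and $\bb_t^{(j)}$ in the proof of Theorem~\ref{thm:reduction} are nonnegative.
That proof therefore applies to the selection algorithm of Lemma~\ref{lem:monotone}.
Finally, $\frac1{1+\alpha}=\frac{k}{2k-1}$ and $\frac{\alpha\rho}{1+\alpha}\le\frac\rho2=\sqrt{2T\ln k}$.
\end{proof}

\end{document}
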